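\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=30mm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\def\C{\mathbb C}
\def\cG{\mathcal G}
\def\U{{\rm U}}
\def\tr{{\rm tr}}
\def\dist{{\rm dist}}
\def\End{{\rm End}}
\def\Hom{{\rm Hom}}
\def\ot{\otimes}
\def\e{\epsilon}
\def\D{\Delta}
\begin{document}

\title{Stability of Unitary $t$-Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05B30, 20C15, 60B15, 81P45}

\begin{abstract}
We show that, for fixed $t$, every unitary $2$-design in dimension $d$ with at least $(t\log_2 d)^C$ bits of metric entropy yields approximate $t$-designs after polylogarithmically many multiplications. Without the entropy assumption, either quasi-polynomially many multiplications suffice, or the design lies near a coset of a finite unitary $2$-group. In particular, for any measure and any $d\ge3$, the spectral gap of the fourth moment bounds that of the $t$-th moment up to a factor $\exp((t\log_2 d)^C)$.
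\end{abstract}

\maketitle

Unitary designs of high strength are usually obtained by multiplying independent random elements of a simpler ensemble. This fails if the ensemble lies in a finite group; the Clifford group, for instance, is a $3$-design but not a $4$-design \cite{ZKGG}. Using the work of Guralnick--Tiep \cite{GT}, Bannai--Navarro--Rizo--Tiep \cite{BNRT} listed the finite groups that are $2$-designs, and showed that none is a $4$-design in dimension $d\ge3$. Sawicki--Mattioli--Zimbor\'as \cite{SMZ} deduced that a gate set with a spectral gap on the fourth moment is universal, and so has a gap on every moment.

These results give no rate of convergence. They leave room for ensembles that behave like new finite groups for an extremely long time. The general estimates of Varj\'u \cite{Va} and Oszmaniec--Sawicki--Horodecki \cite{OSH} start from a moment whose order grows with $d$, and their constants depend on $d$ and on the gates. Bounds that are efficient in the number of qubits are known for particular ensembles, built from local gates, Clifford gates, or Pauli rotations; see \cite{BHH}, \cite{HM}, \cite{HLT}, \cite{YSMY}, \cite{BH}. The aim of this paper is to obtain such bounds for arbitrary measures. We show that, beyond the second moment, the only obstruction is a lack of entropy. We then use this to make the classification in \cite{BNRT} stable.

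Let $V=\C^d$ with $d\ge2$, let $\cG={\rm PU}(V)$, and let $M_t=V^{\ot t}\ot\overline V^{\ot t}$. We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_2$ for the Euclidean or Hilbert--Schmidt norm. A probability measure $\nu$ on $\cG$ acts in any unitary representation by $T_\nu=\int g\,d\nu(g)$. Its {\it $t$-th gap} is
$$\D_t(\nu)=1-\|(T_\nu-T_{\rm Haar})|_{M_t}\|,$$
which is non-increasing in $t$. Thus $\nu$ is a unitary $t$-design exactly when $\D_t(\nu)=1$. A finite subgroup of $\cG$ is a {\it unitary $t$-group} if its uniform measure is a $t$-design. The product of $(2t\log d+\log(1/\e))/\D_t(\nu)$ independent samples from $\nu$ is a $t$-design with relative error $\e$, see \cite{BHH}. We use the bi-invariant metric
$$\dist(g,h)=\min_{|z|=1}\|g-zh\|_2/\sqrt d=\bigl(2-2|\tr(g^{-1}h)|/d\bigr)^{1/2}.$$
Throughout, $t\ge3$ and
$$P=t\log_2d\ \ge3.$$
The constant $C$ and all implied constants are absolute.

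\begin{thm}\label{entropy}
Let $\nu$ be a probability measure on $\cG$ that gives mass at most $\exp(-P^C)$ to every ball of radius $1/P$. Then
$$\D_t(\nu)\ge P^{-Ct}\,\D_2(\nu).$$
\end{thm}

So, on $n$ qubits and for fixed $t$, any $2$-design with $n^{O(1)}$ bits of entropy in this sense generates $t$-designs in $n^{O(1)}$ steps. For example, one may alternate random Clifford elements with samples from any source having that much entropy. Neither hypothesis can be dropped. The real orthogonal group has $\D_1=1$ and very large entropy, but $\D_2=0$. The Clifford group has $\D_3=1$ and about $2n^2$ bits of entropy, but $\D_4=0$.

\begin{thm}\label{stable}
Let $\nu$ be any probability measure on $\cG$, and let $0<\e\le1/2$. Then one of the following holds.
\begin{enumerate}[\rm(i)]
\item $\D_t(\nu)\ge\e^C\exp(-P^C)\,\D_2(\nu)$.
\item There are a unitary $2$-group $G<\cG$ and $g_0\in\cG$ such that the elements within distance $\e$ of $g_0G$ have $\nu$-measure at least $1-\e$.
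\end{enumerate}
\end{thm}

\begin{cor}\label{four}
Let $\nu$ be any probability measure on $\cG$.
\begin{enumerate}[\rm(i)]
\item If $d\ge3$ and $t\ge4$, then $\D_t(\nu)\ge\exp(-P^C)\,\D_4(\nu)$.
\item Suppose that $d\ge5$ is not a prime power, is not of the form $(3^m\pm1)/2$ or $(2^m-(-1)^m)/3$, and is not one of $6,10,12,14,18,26,28,45,342,1333$. Then $\D_t(\nu)\ge\exp(-P^C)\,\D_2(\nu)$.
\end{enumerate}
\end{cor}

We need two facts from \cite[Corollary 2, Theorem 3]{BNRT}. There are no unitary $4$-groups for $d\ge3$ and no unitary $6$-groups for $d=2$. There are no unitary $2$-groups in the dimensions of Corollary \ref{four}(ii). Theorem \ref{entropy} uses neither fact, and does not depend on the classification of finite simple groups. We have not tried to optimize $C$. We do not know whether the loss in Theorem \ref{entropy} can be made polynomial in $t$, or whether the loss in Corollary \ref{four}(i) can be made independent of $d$.

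All three results come from the next theorem. It says that the approximate stabilizer of a new invariant is discrete and has quasi-polynomial size. It may be compared with Babai's classification-free bound for permutation groups \cite{Ba}. Deriving a gap from non-concentration is in the spirit of Bourgain--Gamburd \cite{BG}, though our method is different.

Fix $3\le k\le t$ and put $\varrho=1/(12P^2)$. For a constant $c_1$, consider measures $\mu$ such that $T_\mu\ge0$ in every unitary representation, and
\begin{equation}\label{star}
\D_{k-1}(\mu)\ge1-\eta,\qquad \D_k(\mu)\le\gamma,\qquad\text{where }\eta=P^{-c_1}d^{-2k},\quad 0<\gamma\le P^{-c_1}.
\end{equation}

\begin{thm}\label{key}
There are absolute constants $c_1,c_2\ge10$ with the following property. If $\mu$ satisfies \eqref{star}, then there is a vector $X$ in a finite-dimensional unitary representation of $\cG$ such that $\ell(g):=\|gX-X\|_2$ and $\xi:=(\int\ell^2d\mu)^{1/2}$ satisfy the following.
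\begin{enumerate}[\rm(i)]
\item $\xi\le P^{c_2}\gamma^{1/4}\le P^{-c_2}/2$.
\item If $\dist(g,1)\le1/(12k^2)$, then $\dist(g,1)\le2\ell(g)+4\xi$.
\item Any subset of $\{g\mid\ell(g)\le P^{-c_2}\}$ with pairwise distances at least $\varrho$ has at most $\exp(P^{c_2})$ elements.
\end{enumerate}
\end{thm}

Note that $\ell(g^{-1})=\ell(g)$ and $\ell(gh)\le\ell(g)+\ell(h)$. We first deduce the main results from Theorem \ref{key}.

\begin{proof}[Proof of Theorem \ref{entropy}]
Let $3\le k\le t$, and suppose $\D_{k-1}(\nu)>0$. Let $\nu'$ be the law of $g^{-1}h$ for independent $g,h$ of law $\nu$. Then $T_{\nu'}=T_\nu^*T_\nu$, so $\D_j(\nu)\le\D_j(\nu')\le2\D_j(\nu)$ for all $j$. Let $\mu$ be the $N$-th convolution power of $\nu'$, where $N=\lceil\log(1/\eta)/\D_{k-1}(\nu)\rceil$. Then $T_\mu\ge0$, $\D_{k-1}(\mu)\ge1-\eta$, and $\D_k(\mu)\le2N\D_k(\nu)$. Hence
\begin{equation}\label{step}
\D_k(\nu)\ge P^{-O(1)}\D_k(\mu)\,\D_{k-1}(\nu).
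\end{equation}
Suppose $\D_k(\mu)\le P^{-c_1}$. By Theorem \ref{key}(i), the set $\{\ell\le P^{-c_2}\}$ has $\mu$-measure at least $1/2$. By (iii), it is covered by $\exp(P^{c_2})$ balls of radius $\varrho<1/P$. But convolution does not increase the largest mass of a ball, so this contradicts the hypothesis if $C\ge c_2+1$. Thus $\D_k(\mu)>P^{-c_1}$. Now apply \eqref{step} for $k=3,\ldots,t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stable} and Corollary \ref{four}]
Keep the notation of the previous proof. Put $S=\lceil\exp(P^{c_2})\rceil$ and $\delta=\e/(dS^3)$. Choose $\gamma=\e^{O(1)}\exp(-P^{O(1)})$ with $\gamma\le P^{-c_1}$ and $P^{c_2}\gamma^{1/4}\le\e\delta/10$. We claim that if $\D_k(\mu)\le\gamma$, then Theorem \ref{stable}(ii) holds for a unitary $(k-1)$-group $G$.

(a) Let $Y=\{\ell\le\delta\}$. As $0\le T_\mu\le T_{\nu'}$, we have $\int\ell^2d\nu'\le\xi^2$. So $Y$ has measure at least $1-\e^2/100$ for both $\mu$ and $\nu'$.

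By Theorem \ref{key}(ii), two elements of the product set $Y^{3S}$ are at distance either at most $13S\delta$ or more than $\varrho$. The first alternative is therefore an equivalence relation, and by (iii) it has at most $S$ classes. So, for some $1\le m\le S$, the sets $Y^m$ and $Y^{m+1}$ meet the same classes. By bi-invariance and induction, $Y^{3m}$ meets no further class, and these classes form a finite group $\Gamma$ under multiplication of representatives. Choosing representatives in $Y^m$, we obtain $\phi:\Gamma\to\cG$ with
$$\phi(x)\phi(y)=\exp(c(x,y))\phi(xy),\qquad c(x,y)\in\mathfrak{su}_d,\qquad\|c(x,y)\|\le\beta:=\e/S.$$

(b) We correct $\phi$ by the averaging argument of \cite{GKR}, \cite{Ka}. Associativity gives
$$c(x,y)+c(xy,z)={\rm Ad}\,\phi(x)\,c(y,z)+c(x,yz)+O(\beta^2)$$
in operator norm. Let $b(x)$ be the mean of $c(x,z)$ over $z\in\Gamma$. Averaging over $z$ shows that $x\mapsto\exp(-b(x))\phi(x)$ has defect $O(\beta^2)$. Iteration converges to a homomorphism. If $G$ is its image, then up to scalars every element of $Y$ is within $O(\beta)$ of $G$ in operator norm.

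Suppose $G$ fixes a unit vector $v\in M_{k-1}$ orthogonal to the $\cG$-invariants. Then $\|yv-v\|_2=O(k\beta)$ for $y\in Y$, whence $\langle v,T_\mu v\rangle>1/2>\eta$, a contradiction. So $G$ is a unitary $(k-1)$-group. Finally, $\nu'(Y)=\int\nu(g_0Y)\,d\nu(g_0)$, so $\nu(g_0Y)\ge1-\e$ for some $g_0$. This proves the claim.

(c) If there is no unitary $(k-1)$-group, then the claim with $\e=1/2$ and \eqref{step} give $\D_k(\nu)\ge\exp(-P^{O(1)})\D_{k-1}(\nu)$. By \cite{BNRT}, this applies to all $k\ge7$, to $k\ge5$ if $d\ge3$, and to $k\ge3$ in the dimensions of Corollary \ref{four}(ii). The corollary follows. If Theorem \ref{stable}(ii) fails, then the claim bounds each of the at most four remaining steps with an additional factor $\e^{O(1)}$, and we obtain Theorem \ref{stable}(i).
\end{proof}

The rest of the paper proves Theorem \ref{key}. We assume \eqref{star}. From now on implied constants do not depend on $c_1$, which is chosen last. We begin with two standard inequalities; see \cite{AY} and \cite{Co}.

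\begin{lem}\label{lip}
Let $A,B,Z$ be Hermitian matrices.
\begin{enumerate}[\rm(i)]
\item If $f$ is real and $1$-Lipschitz, then $\|f(A)-f(B)\|_2\le\|A-B\|_2$ and $\|[f(A),Z]\|_2\le\|[A,Z]\|_2$.
\item If $A,B\ge0$, then $\int_0^\infty\|1_{A^2>s}-1_{B^2>s}\|_2^2\,ds\le\|A-B\|_2\|A+B\|_2$.
\end{enumerate}
\end{lem}

\begin{proof}
Compute in eigenbases. For (ii), the left side is $\sum_{i,j}|\langle u_i,v_j\rangle|^2|a_i^2-b_j^2|$ in the obvious notation, and we apply the Cauchy--Schwarz inequality.
\end{proof}

We apply (i) to a rectangular matrix $\Psi$ through $\left(\begin{smallmatrix}0&\Psi\\ \Psi^*&0\end{smallmatrix}\right)$. This shows that $\Psi\mapsto|\Psi^*|$ is $\sqrt2$-Lipschitz, and that truncating the singular values at a given level is $1$-Lipschitz. It also gives, for Hermitian $L$ and $D$,
\begin{equation}\label{comm}
\|[\,|\Psi|,D]\|_2^2\le2\|L\Psi-\Psi D\|_2^2.
\end{equation}

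Call the $2k$ tensor factors of $M_k$ its {\it legs}. Let $M_k^0$ be the common kernel of the contractions of a leg $V$ with a leg $\overline V$. Its orthogonal complement is a sum of images of $M_{k-1}$, and contains all $\cG$-invariants. So, by \eqref{star}, $T_\mu$ has a unit eigenvector $Q_0\in M_k^0$ with eigenvalue at least $1-\gamma$. In particular,
$$\int\|gQ_0-Q_0\|_2^2\,d\mu(g)\le2\gamma.$$
For a unit vector $Q\in M_k$ and a set $S$ of legs, $q_S$ denotes the reduced density operator of $Q$ on $S$.

\begin{lem}\label{flat}
Let $0\ne Y\in M_k^0$ satisfy $\|Y\|_2^2\le(1+\kappa_0)\|T_\mu Y\|_2^2$ with $\kappa_0\le1/4$, and let $Q=T_\mu Y/\|T_\mu Y\|_2$. Let $S$ be a set of $s$ legs, $1\le s\le\min(k-1,d)$. Then $\|q_S\|\le2(s/d)^s$. If the marginal of $Y$ on $S$ is supported on an irreducible $\U(V)$-module $W$, then $\dim W\ge(d/s)^s$ and $\|q_S\|\le(1+\kappa_0)(1/\dim W+\eta)$.
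\end{lem}

\begin{proof}
Let $y_S$ be the marginal of $Y/\|Y\|_2$. By convexity, $q_S\le(1+\kappa_0)\int gy_Sg^{-1}d\mu(g)$. The operators on $S$ form a copy of $M_s$, so this integral is within $\eta$ of the Haar average of $y_S$. That average has norm at most the reciprocal of the smallest dimension of an irreducible module in its support.

If $S$ has $p$ legs $V$ and $p'$ legs $\overline V$, then $y_S$ is supported on traceless tensors. Their constituents have highest weights with positive part of size $p$ and negative part of size $p'$, see \cite{Be}. Each has the weight $(1^p,0,\ldots,0,(-1)^{p'})$, whose Weyl orbit has size at least $\binom ds\ge(d/s)^s$.
\end{proof}

The next lemma gives discreteness.

\begin{lem}\label{discrete}
Let $Q$ be as in Lemma \ref{flat}, and suppose that $Q$ is a direct summand of $X$. Then Theorem \ref{key}{\rm(ii)} holds.
\end{lem}

\begin{proof}
Lift $g$ to $\U(V)$ so that $\tr(g)\ge0$, and put $\beta=\dist(g,1)=\|g-1\|_2/\sqrt d$. For $h\in\cG$, the element $hgh^{-1}$ acts on $M_k$ as $\prod_e(1+b_e)$, where $b_e$ acts on the leg $e$. Telescoping twice gives
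$$\ell(hgh^{-1})\ge\Bigl\|\sum_eb_eQ\Bigr\|_2-\sum_{e<e'}\|b_eb_{e'}Q\|_2.$$
By Lemma \ref{flat}, $\|b_eb_{e'}Q\|_2^2\le8\beta^4$. So the last sum is at most $6k^2\beta^2\le\beta/2$.

Write $g-1=iH-N$, where $H$ is Hermitian and traceless, $N\ge0$, and $[H,N]=0$. Let $\pi$ be the representation of the Lie algebra on $M_k$, and let $N_e\ge0$ be the operator induced by $hNh^{-1}$ on the leg $e$. All these operators commute, so
$$\Bigl\|\sum_eb_eQ\Bigr\|_2^2\ge\|\pi(hHh^{-1})Q\|_2^2+\sum_e\|N_eQ\|_2^2.$$
Average over Haar measure in $h$. The module $M_k^0$ has no invariants, and the adjoint module has the smallest non-zero Casimir eigenvalue for $\cG$. So the first term has mean at least $2\tr(H^2)/d$. The second has mean $2k\,\tr(N^2)/d$. The mean of the left side is therefore at least $2\beta^2$.

The left side is a sum of $4k^2$ terms, each involving at most two legs. Hence replacing Haar measure by $\mu$ changes its mean by at most $4k^2\eta d\beta^2\le\beta^2$. As $\ell(hgh^{-1})\le\ell(g)+2\ell(h)$, taking norms in $L^2(\mu)$ yields $\ell(g)+2\xi\ge\beta/2$.
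\end{proof}

Next we modify $Q_0$ so as to control one cut with $k$ legs on each side. Let $0$ denote the last leg of type $V$.

\begin{lem}\label{cut}
Suppose $d\ge k$. There are a vector $Q$ as in Lemma \ref{flat} with $\kappa_0\le P^{O(1)}\sqrt\gamma$, a set $I$ of $k-1$ legs other than $0$, an irreducible submodule $W$ of their tensor product, and an orthogonal projection $\Pi$ on $W\ot V$, such that the following hold for $w=\dim W$ and $n={\rm rank}\,\Pi$.
\begin{enumerate}[\rm(i)]
\item $w\ge(d/k)^{k-1}$, $\ P^{-O(1)}w\le n\le dw$, and $\|q_{I\cup0}\|\le P^{O(1)}/n$.
\item For $X=Q\oplus\Pi/\sqrt n$, with $\cG$ acting on $\Pi$ by conjugation, $\xi\le P^{O(1)}\gamma^{1/4}$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Permutations of the first $k-1$ legs of either type commute with $\cG$ and preserve $M_k^0$. By Schur--Weyl duality, we may assume that $Q_0\in W_1\ot W_2\ot V\ot\overline V$, with $W_1\subseteq V^{\ot(k-1)}$ and $W_2\subseteq\overline V^{\ot(k-1)}$ irreducible. Let ${\sf H}$ denote the von Neumann entropy of a marginal of $Q_0$. Strong subadditivity \cite{LR} gives
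$${\sf H}(W_1\ot V)+{\sf H}(W_2\ot V)\ge{\sf H}(W_1)+{\sf H}(W_2).$$
So one of the two modules, say $W$ on the legs $I$, has ${\sf H}(W\ot V)\ge{\sf H}(W)$. By Lemma \ref{flat}, ${\sf H}(W)\ge\log(w/2)$ and $w\ge(d/k)^{k-1}$.

Let $\tau$ be the marginal of $Q_0$ on $W\ot V$. Put $s_0=32/w$, and let $p$ be the sum of the eigenvalues of $\tau$ not exceeding $s_0$. Then
$$\log(w/2)\le(1-p)\log(w/32)+p\log(dw/p),$$
which forces $p\ge1/P$.

(b) Let $\Pi_s=1_{\tau>s}$, of rank $n(s)$, and let $D(s)=\int\|g\Pi_sg^{-1}-\Pi_s\|_2^2\,d\mu(g)$. Lemma \ref{lip}, applied to $\sqrt\tau$ and its conjugates, gives $\int_0^\infty D(s)\,ds\le4\sqrt\gamma$. Also $\int_0^{s_0}n(s)\,ds\ge p$ and $n(s)\le dw$. With $s_1=1/(2Pdw)$, it follows that
$$\int_{s_1}^{s_0}\Bigl(n(s)-\frac{D(s)}{16P\sqrt\gamma}\Bigr)ds\ge\frac1{4P}.$$
Since $\log(s_0/s_1)\le3P$, the integrand is at least $1/(12P^2s)$ for some $s\le s_0$. Fix this $s$ and put $\Pi=\Pi_s$. Then
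$$1/(12P^2)\le sn\le1,\qquad D(s)\le16P\sqrt\gamma\,n.$$
In particular, $n\ge P^{-O(1)}w$.

(c) View $Q_0$ as a matrix with rows indexed by the legs $I\cup0$, and truncate its singular values at $\sqrt s$ to obtain $Q_1$. Let $Y$ be the projection of $Q_1$ to $M_k^0$. Then
$$\|Y\|_2\ge\langle Q_0,Q_1\rangle\ge sn\ge1/(12P^2),\qquad\|gY-Y\|_2\le\|gQ_0-Q_0\|_2.$$
Hence $\|T_\mu Y-Y\|_2\le\sqrt{2\gamma}$. So $Q=T_\mu Y/\|T_\mu Y\|_2$ satisfies the bound on $\kappa_0$, and (ii) holds.

As $Q_1-Y$ is orthogonal to $M_k^0$, the vector $T_\mu Y$ is within $\eta$ of $T_\mu Q_1-T_{\rm Haar}Q_1$. Its operator norm as a matrix is thus at most $2\sqrt s+\eta\le3/\sqrt n$, which completes (i).
\end{proof}

We now introduce the main tool. Let $\rho$ be a density operator on $V\ot W_+\ot W_-$, where $W_\pm$ are Hilbert spaces of finite dimensions $w_\pm$. No group is assumed to act on $W_\pm$. Denote marginals by subscripts, and define
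$$a_\pm=w_\pm\|\rho_{VW_\pm}-\rho_V\ot1/w_\pm\|_2^2,\qquad y_\pm=w_\pm\|\rho_{W_\pm}-1/w_\pm\|_2^2,$$
$$\sigma(g)=\min_{R_\pm\in\U(W_\pm)}\bigl(2-2\,{\rm Re}\,\tr(\rho\,(g\ot R_+\ot R_-))\bigr)^{1/2}.$$
We call $\rho$ a {\it relay} if $\rho_V=1/d$. If only $\rho_V\le(1+\kappa)/d$, then
\begin{equation}\label{complete}
\frac1{1+\kappa}\Bigl(\rho+\Bigl(\frac{1+\kappa}d-\rho_V\Bigr)\ot\frac1{w_+w_-}\Bigr)
\end{equation}
is a relay. Its $a_\pm$ and $y_\pm$ are no larger, and its $\sigma$ is larger by at most $2\sqrt\kappa$.

Small $\sigma(g)$ means that the action of $g$ on $V$ can be undone on $W_+\ot W_-$. Small $a_\pm$ means that neither $W_+$ nor $W_-$ alone is correlated with $V$. Both can hold only for few $g$:

\begin{lem}\label{count}
Let $\e_0=\varrho^2/24$, and let $\rho$ be a relay with $da_\pm\le\e_0$. Suppose that $g_1,\ldots,g_N$ have pairwise distances at least $\varrho$, and that $\sigma(g_i)^2\le2\e_0$ for all $i$. Then $N\le4w_+^2$.
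\end{lem}

\begin{proof}
Purify $\rho$ as $\sum_{a,j}e_a\ot B_{aj}\ot f_j$, where $(e_a)$ is the standard basis of $V$, $(f_j)$ is orthonormal, and $B_{aj}\in\Hom(\overline W_-,W_+)$. Define $L_{ab}:\End(\overline W_-)\to\End(W_+)$ by
$$L_{ab}(Y)=d\sqrt{w_+w_-}\,\sum_jB_{aj}YB_{bj}^*.$$
Let $g$ be a unitary lift of some $g_i$, and let $R_\pm$ attain $\sigma(g)$. Put $\psi_+=R_+/\sqrt{w_+}$, $\psi_-=\overline R_-/\sqrt{w_-}$, and $B'_{aj}=\sum_cg_{ac}R_+B_{cj}\overline R_-^{\,*}$. Then $\overline R_-B_{bj}^*=\sum_cg_{cb}B'^*_{cj}R_+$. Hence
$$L_{ab}\psi_-=dw_+\sum_cg_{cb}Z_{ac}\psi_+,\qquad\text{where }Z_{ac}=\sum_jB_{aj}B'^*_{cj}.$$
As block matrices, $Z=BB'^*$ and $BB^*=\rho_{VW_+}$, and $B$ and $B'$ have the same singular values. So $dw_+\|Z\|_2^2\le dw_+\tr(\rho_{VW_+}^2)=1+da_+$. Also ${\rm Re}\,\tr Z=1-\sigma(g)^2/2$. Therefore
$$\frac1d\sum_{a,b}\|L_{ab}\psi_--g_{ab}\psi_+\|_2^2=dw_+\|Z\|_2^2-2\,{\rm Re}\,\tr Z+1\le3\e_0.$$
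The same computation, using $R_+B_{bj}=\sum_c\overline{g_{cb}}B'_{cj}\overline R_-$ and $a_-$, gives
$$\frac1d\sum_{a,b}\|L_{ab}^*\psi_+-\overline{g_{ab}}\psi_-\|_2^2\le3\e_0.$$

Let $\Psi_\pm$ be the matrix whose $N$ columns are the unit vectors $\psi_\pm$ belonging to $g_1,\ldots,g_N$. Let $D_{ab}$ be the diagonal matrix with entries $(g_i)_{ab}$. Apply \eqref{comm} to
$$\Psi=\Psi_+\oplus\Psi_-,\qquad L=\begin{pmatrix}0&L_{ab}\\L_{ab}^*&0\end{pmatrix},\qquad D=\begin{pmatrix}0&D_{ab}\\D_{ab}^*&0\end{pmatrix},$$
and sum over $a,b$. With $A=|\Psi_+|$ and $A'=|\Psi_-|$, we get
$$\frac1d\sum_{i,j}\|A_{ij}g_j-A'_{ij}g_i\|_2^2=\frac1d\sum_{a,b}\|AD_{ab}-D_{ab}A'\|_2^2\le6\e_0N.$$
For $i\ne j$, the $(i,j)$ term on the left, including the factor $1/d$, is at least $|A_{ij}|^2(1-|\tr(g_i^{-1}g_j)|^2/d^2)\ge|A_{ij}|^2\varrho^2/2$. So $\sum_{i\ne j}|A_{ij}|^2\le N/2$. Since $A^2$ has unit diagonal, $0\le A_{ii}\le1$ and $\tr A\ge\sum_iA_{ii}^2\ge N/2$. Thus
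$$w_+^2\ge{\rm rank}\,A\ge(\tr A)^2/\tr(A^2)\ge N/4.\qedhere$$
\end{proof}

It remains to build a relay of quasi-polynomial dimension. We start from $\Pi$ and hide the correlations with $V$ among $r$ positions, as in port-based teleportation \cite{IH}. Then we concatenate with $Q$, as one does with quantum codes \cite{KL}. Each concatenation raises the main error term to the power $k-1$, so $O(\log\log d)$ rounds suffice.

In the notation of Lemma \ref{cut}, fix $\kappa=P^{O(1)}(\gamma^{1/4}+d^k\eta)$ large enough to cover the error terms below, and put $\zeta=\xi+\sqrt\kappa$.

\begin{prop}\label{relay}
Suppose $d\ge k$, and let $X$ be as in Lemma \ref{cut}. There is a relay with $da_\pm\le\e_0$, $\ \log w_\pm\le P^{O(1)}$, and $\sigma(g)\le P^{O(1)}(\ell(g)+\zeta)$ for all $g\in\cG$.
\end{prop}

\begin{proof}
Put $x=\max(1,n/w)$, so that $1\le x\le d$. For $0<\alpha\le\theta$, say that a relay has {\it type} $(\alpha,\theta,\Lambda)$ if
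$$a_\pm\le\alpha x^{\pm1}+\theta/d,\qquad y_\pm\le\theta,\qquad\sigma(g)\le\Lambda(\ell(g)+\zeta)\ \text{ for all }g.$$

(a) {\bf The first relay.} Let $E$ be the image of $\Pi$, and let $\tilde\Pi=\int g\Pi g^{-1}d\mu(g)$. Then $0\le\tilde\Pi\le1$ and $\|\tilde\Pi-\Pi\|_2\le\xi\sqrt n$. By \eqref{star} and Schur's Lemma,
$$\tr_V\tilde\Pi\le(1+\eta w)n/w,\qquad\tr_W\tilde\Pi\le(1+\eta d)n/d.$$
Let $\rho$ be the pure state obtained by normalizing
$$\tilde\Pi\Pi\in\Hom(E,W\ot V)=V\ot\overline E\ot W,$$
with $W_+=\overline E$ and $W_-=W$. Since $\tilde\Pi\Pi\tilde\Pi\le\tilde\Pi$ and $\Pi\tilde\Pi^2\Pi\le\Pi$, we have $\rho_V\le(1+\kappa)/d$ and $\rho_{W_\pm}\le2/w_\pm$. Complementary marginals of a pure state have the same non-zero spectrum. Hence
$$y_\pm\le2,\qquad a_+\le2n/w\le2x,\qquad a_-\le2w/n\le P^{O(1)}/x.$$
The trace norm of $\Pi g\Pi$ is at least $\|\Pi g\Pi\|_2^2=n-\|g\Pi g^{-1}-\Pi\|_2^2/2$. Using $g$ on $W$, and the polar part of $\Pi g\Pi$ on $E$, we get $\sigma(g)\le\ell(g)+4\xi$.

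Now let $r\ge1$, and replace $W_\pm$ by $W_\pm^{\ot r}\ot\overline W_\mp^{\ot(r-1)}$. Place $\rho$ on $V$, on a uniformly random copy of $W_+$, and on a uniformly random copy of $W_-$. Put the other copies of $W_\pm$ in maximally entangled states with the copies of $\overline W_\pm$. The unitaries $R_\pm^{\ot r}\ot\overline R_\mp^{\ot(r-1)}$ show that $\sigma$ does not increase. The contributions of the $r$ positions to $a_\pm$ and $y_\pm$ are orthogonal, so these numbers are divided by $r$. After applying \eqref{complete}, we have a relay of type $(\theta_0,\theta_0,4)$, where $\theta_0=P^{O(1)}/r$, and $\log w_\pm\le2rk\log d$.

\smallskip
(b) {\bf Concatenation.} Take a relay of type $(\alpha,\theta,\Lambda)$, and assume $\theta\le P^{-c}$ for a large absolute constant $c$. The relay is the Choi state of a channel with input $\overline V$, and its complex conjugate gives a channel with input $V$. So for each leg we have a channel $\Phi$ with that leg as input. Let $\Phi_\pm$ be its marginals on the two outputs, which we still call $W_\pm$. Then
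$$F_\pm(Z):=w_\pm\|\Phi_\pm(Z)\|_2^2=|\tr Z|^2+F^\circ_\pm(Z),$$
where $F^\circ_\pm$ is a positive semidefinite form of trace $d^2a_\pm$, with $F^\circ_\pm(1)=d^2y_\pm$. These forms belong to a copy of $M_2$. So Schur's Lemma and \eqref{star} give
\begin{equation}\label{twirl}
\int F_\pm(hZh^{-1})\,d\mu(h)\le(1+y_\pm)|\tr Z|^2+2a_\pm\|Z\|_2^2.
\end{equation}

Let $J$ be the set of the $k$ legs outside $I\cup0$. To each leg $e\in I\cup J$ of $Q$ apply an independent $\mu$-random element $h_e$, followed by $\Phi$. Let $W'_-$ be the tensor product of the outputs $W_+$ of the legs in $I$ and the outputs $W_-$ of the legs in $J$. Let $W'_+$ be the product of the other outputs. Together with the leg $0$, this gives a state on $V\ot W'_+\ot W'_-$. Denote its parameters by primes.

Fix one of the two sides $W'_\pm$. For $S\subseteq I\cup J$, let $i$ be the number of legs in $S$ that contribute $W_+$ to this side, and $j$ the number that contribute $W_-$. So $i\le k-1$, $j\le k$ on the minus side, and $i\le k$, $j\le k-1$ on the plus side. Tensor products preserve inequalities between positive semidefinite forms, so \eqref{twirl} yields
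\begin{equation}\label{expand}
\begin{aligned}
1+\mathbb E\,y'_\pm&\le(1+\theta)^{2k}\sum_S(2a_+)^i(2a_-)^j\,\tr(q_S^2),\\
\tr(q_0^2)+\mathbb E\,a'_\pm&\le(1+\theta)^{2k}\sum_S(2a_+)^i(2a_-)^j\,\tr(q_{S\cup0}^2).
\end{aligned}
\end{equation}
Put $\tilde\alpha=\alpha+\theta/d\le2\theta$. As $1\le x\le d$, we have $a_+\le\tilde\alpha x$ and $a_-\le2\theta/x$. Thus
\begin{equation}\label{weight}
(2a_+)^i(2a_-)^j\le(2\tilde\alpha)^i(4\theta)^jx^{i-j}.
\end{equation}

\smallskip
(c) {\bf The terms of \eqref{expand}.} Let $f(s)=\min(s,2k-s)$ for $s\ne k$, and $f(k)=k-2$. Any set $S$ of $s$ legs satisfies
$$\tr(q_S^2)\le2k^sd^{-f(s)}.$$
For $s\ne k$, this is Lemma \ref{flat} for $S$ or its complement. For $s=k$, use in addition that adding one leg multiplies $\|q_S\|$ by at most $d$. Moreover, Lemma \ref{cut}(i) gives, for some $2\le K\le P^{O(1)}$,
\begin{equation}\label{special}
\tr(q_{I\cup0}^2)=\tr(q_J^2)\le Kk^kd^{1-k}/x.
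\end{equation}
We claim that, on the side $W'_\pm$,
\begin{equation}\label{terms}
x^{i-j}\tr(q_{S\cup0}^2)\le\begin{cases}2k^{i+j+1}/d&\text{if }i\le k-2,\\ Kk^{i+j+1}x^{\pm1}&\text{if }i\ge k-1.\end{cases}
\end{equation}
Write $s=i+j+1$.

$\bullet$ Let $i\le k-2$. If $i<j$, then $s\le2k-1$, so $f(s)\ge1$. If $i\ge j$, then $f(s)\ge i-j+1$; for $s=k$ this holds because $j\ge1$. In both cases $x^{i-j}d^{-f(s)}\le1/d$.

$\bullet$ Let $i=k-1$ and $j\ge1$. Then $x^{i-j}d^{-f(s)}=(x/d)^{k-j}/x\le1/x$.

$\bullet$ Let $i=k-1$ and $j=0$. On the minus side $S=I$, and \eqref{special} applies. On the plus side, $x^{k-1}d^{2-k}\le x$.

$\bullet$ Let $i=k$. This occurs only on the plus side, and $x^{i-j}d^{-f(s)}=(x/d)^{k-1-j}x\le x$.

\noindent This proves \eqref{terms}. Similarly,
$$x^{i-j}\tr(q_S^2)\le2k^{i+j}\qquad\text{if }(i,j)\ne(k,0).$$
Indeed, this is trivial if $i\le j$, and otherwise $f(i+j)\ge i-j$. If $(i,j)=(k,0)$, then $S=J$, and \eqref{special} gives the bound $Kk^k$.

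There are at most $k^{i+j}$ sets $S$ with given $(i,j)$, and $\tr(q_0^2)\le2/d$. Inserting these bounds and \eqref{weight} in \eqref{expand}, and summing the geometric series, we find
$$\mathbb E\,y'_\pm=O(k^2\theta),\qquad\mathbb E\,a'_\pm=O\bigl(k^3\theta/d+Kk(2k^2\tilde\alpha)^{k-1}x^{\pm1}\bigr).$$
Also $\mathbb E\sum_e\ell(h_e)\le2k\xi$. By Markov's inequality we can fix the $h_e$ so that each of these five non-negative quantities is at most ten times its mean.

\smallskip
(d) {\bf Symmetries.} Let $L$ be a Stinespring isometry for $\Phi$. By the definition of $\sigma$, for each $g$ there is a product $R$ of unitaries on the two outputs, acting trivially on the environment, with $\|RL-Lg\|_2=\sigma(g)\sqrt d$. Use this for $h_egh_e^{-1}$ on the leg $e$, and replace $RLh_e$ by $Lh_eg$ one leg at a time. Since $q_e\le2/d$, we obtain
$$\sigma'(g)\le\|gQ-Q\|_2+\sqrt2\sum_e\sigma(h_egh_e^{-1})=O(k\Lambda)(\ell(g)+\zeta).$$
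As $q_0\le(1+\kappa)/d$ by Lemma \ref{flat}, we may apply \eqref{complete}. The result is a relay of type $(\alpha',\theta',\Lambda')$, where
$$\alpha'=(K_1\tilde\alpha)^{k-1},\qquad\theta'=c_3k^3\theta,\qquad\Lambda'=c_3k\Lambda.$$
Here $K_1=P^{O(1)}$ and $c_3\ge1$ is absolute. The larger of the numbers $\log w_\pm$ has grown by a factor at most $2k$.

\smallskip
(e) {\bf Iteration.} We may assume $\theta\le(4K_1)^{-2}$. Since $k\ge3$ and $\tilde\alpha\le2\theta\max(\alpha/\theta,1/d)$, it follows that
$$\alpha'/\theta'\le\bigl(\tfrac12\max(\alpha/\theta,1/d)\bigr)^{k-1}.$$
So after $u\ge1$ rounds, $\alpha/\theta\le\max(2^{-(k-1)^u},d^{-2})$. Take the least $u$ with $(k-1)^u\ge2\log_2d$. Then $\alpha\le\theta/d^2$, and so $da_\pm\le2\theta$.

Now $(k-1)^u\le2P$ and $k-1\ge2$, whence $(2c_3k^3)^u=P^{O(1)}$. Over all the rounds, $\theta$, $\Lambda$ and $\log w_\pm$ therefore grow by factors $P^{O(1)}$. Choosing $r=P^{O(1)}$ large enough, we ensure that $\theta$ meets the smallness assumptions in every round, and that $2\theta\le\e_0$ at the end.
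\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
First suppose $d<k$, and take $X=Q_0$. Then $\xi\le\sqrt{2\gamma}$, and (ii) holds by Lemma \ref{discrete}. A volume bound in $\End(V)$ shows that any $\varrho$-separated subset of $\cG$ has at most $(1+2/\varrho)^{2d^2}=\exp(P^{O(1)})$ elements. This gives (iii).

Now suppose $d\ge k$, and take $X$ from Lemma \ref{cut}. Then $\xi\le P^{O(1)}\gamma^{1/4}$, and (ii) again holds by Lemma \ref{discrete}. Choose $c_2$ large in terms of the implied constants above, and then $c_1$ so large that $P^{c_2}\gamma^{1/4}\le P^{-c_2}/2$ and $\zeta\le P^{-c_2}$. The relay of Proposition \ref{relay} then satisfies $\sigma(g)^2\le2\e_0$ whenever $\ell(g)\le P^{-c_2}$, and $4w_+^2\le\exp(P^{c_2})$. So (iii) follows from Lemma \ref{count}.
\end{proof}

\end{document}
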